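\documentclass[11pt,reqno,letterpaper]{amsart}

\usepackage{amssymb,amsmath,amsthm,amsfonts}
\usepackage{enumerate}
\usepackage{mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jap}[1]{\langle #1 \rangle}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}

\begin{document}

\title[Maximal norm growth of powers of multipliers]{Maximal norm growth of powers of all nonconstant homogeneous unimodular Fourier multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $d\ge 2$, let $\Phi$ be a smooth real $0$-homogeneous function on $\mathbb{R}^d\setminus\{0\}$, and let $T_\Phi^t$ be the Fourier multiplier with symbol $\exp(it\Phi)$. A.~Bulj showed that $\lVert T_\Phi^t\rVert_{L^p\to L^p}\gtrsim \langle t\rangle^{d\lvert\frac12-\frac1p\rvert}$ for generic $\Phi$. We give a short elementary proof, which needs neither stationary phase nor Morse theory and applies to every nonconstant $\Phi$. It rests on the observation that the Hessian of $\Phi$ is invertible at some points near a maximum of $\lvert\nabla\Phi\rvert$ on the unit sphere.
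\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper $d\ge 2$ is an integer and $\Phi\in C^\infty(\R^d\setminus\{0\},\R)$ is homogeneous of degree $0$. For $t\in\R$ and $f\in\mathcal{S}(\R^d)$ put
\begin{equation}
\label{eq:T_def}
T_\Phi^t f(x):=\int_{\R^d}e^{it\Phi(\xi)+i\xi\cdot x}\widehat f(\xi)\,d\xi .
\end{equation}
These operators are bounded on $L^p(\R^d)$ for $1<p<\infty$, and V.~Maz'ya \cite[\S4.2]{Maz18} asked whether their norms are $O(\abs{t}^{(d-1)\abs{\frac12-\frac1p}})$ as $t\to\pm\infty$.

The correct exponent has $d$ in place of $d-1$. With $p^*:=\max\{p,\frac{p}{p-1}\}$, Bulj and Kova\v{c} \cite[Theorem~2]{BK23} obtained the upper bound
\begin{equation}
\label{eq:upper}
\norm{T_\Phi^t}_{L^p\to L^p}\lesssim_{d,\Phi}(p^*-1)\abs{t}^{d\abs{\frac12-\frac1p}},\qquad \abs{t}\ge1,
\end{equation}
and constructed, in each even dimension, a phase that attains it at integers $t$. Independently, Stolyarov \cite{Sto22} found the same upper bound and an example in every dimension, without tracking the dependence on $p$. In the plane, a negative answer to Maz'ya's question was already implicit in \cite{DPV06}. Bulj \cite{Bul23} then showed that the matching lower bound
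\begin{equation}
\label{eq:lower}
\norm{T_\Phi^t}_{L^p\to L^p}\ge c\,\jap{t}^{d\abs{\frac12-\frac1p}},\qquad t\in\R,
\end{equation}
is typical.

\begin{theorem}[\cite{Bul23}, Theorems 2 and 3]
\label{thm:bulj}
For $p\in(1,\infty)$, estimate \eqref{eq:lower} holds with some $c=c_{d,p,\Phi}>0$ in each of the following cases.
\begin{enumerate}[(a)]
\item $d=2$ and $\Phi$ is not constant.
\item $d\ge3$ and $\Phi\vert_{S^{d-1}}$ belongs to a certain set $\mathcal G\subset C^\infty(S^{d-1},\R)$, which is open and dense in the Whitney topology.
\item $d\ge2$ and $\Phi\vert_{S^{d-1}}$ has a nondegenerate local extremum.
\end{enumerate}
\end{theorem}

The proof in \cite{Bul23}, the only one we know of, begins with a nonlinear change of the frequency variable. It finds nondegenerate stationary points of the new phase by the implicit function theorem, with a separate computation for $d=2$, and applies the stationary phase expansion. Part (b) also relies on the genericity of Morse functions.

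Our purpose is to give a simpler proof, whose main tools are Taylor's formula, the inverse function theorem and Young's inequality. It treats all three cases at once, because it only uses that $\Phi$ is not constant.

\begin{theorem}
\label{thm:main}
Let $d\ge2$ and let $\Phi\in C^\infty(\R^d\setminus\{0\},\R)$ be nonconstant and homogeneous of degree $0$. Then there is a constant $c=c_{d,\Phi}>0$ such that \eqref{eq:lower} holds for all $p\in(1,\infty)$.
\end{theorem}

In particular, the question in \cite[Remark~1]{Bul23}, whether some nonconstant phase gives slower growth when $d\ge3$, has a negative answer. In Remark~\ref{rem:sharp} we show that the same argument also recovers the factor $p^*-1$ of \eqref{eq:upper} for large $\abs{t}$.

The restriction $d\ge2$ enters only through the connectedness of $\R^d\setminus\{0\}$. On the line, the phase $\operatorname{sgn}\xi$ is not constant, but its derivative vanishes and the norms stay bounded in $t$.

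\subsection{Notation}
We write $\jap{t}:=(1+t^2)^{1/2}$. The open ball with center $x$ and radius $r$ is $B(x,r)$. A set $E\subset\R^d$ has Lebesgue measure $\abs{E}$, indicator function $\one_E$ and dilates $tE:=\{tx:x\in E\}$. The Hessian matrix of $\Phi$ is $H\Phi$, and $\partial_w:=w\cdot\nabla$. From now on, constants implicit in $\lesssim$, $\gtrsim$ and $\sim$ depend only on $d$ and $\Phi$. The Fourier transform is
\[
\widehat f(\xi):=(2\pi)^{-d}\int_{\R^d}f(x)e^{-i\xi\cdot x}\,dx,
\]
so that $f(0)=\int\widehat f$ for Schwartz functions $f$.

\section{Idea of the proof and preliminaries}

Let $t$ be large and $\abs{\eta}\sim1$. Within distance $t^{-1/2}$ of the frequency $\eta$ the phase $t\Phi$ is almost affine, so on these frequencies $T_\Phi^t$ acts almost as a translation. If $\widehat f=1$ near $\eta$, then $T_\Phi^tf$ should therefore have $L^1$ mass $\gtrsim1$ within distance $t^{1/2}$ of the point $-t\nabla\Phi(\eta)$. If the range of $\nabla\Phi$ contains a ball, these points fill a set of measure $\gtrsim t^d$. The local averages of $\abs{T_\Phi^tf}$ are $\gtrsim t^{-d/2}$ on that set, whence $\norm{T_\Phi^tf}_{L^p}\gtrsim t^{d/p-d/2}$.

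This half of the proof is Lebedev's method for theorems of Beurling--Helson type; see Lemma~1 and Theorem~$1''$ in \cite{Leb11}. We carry it out in full below. Our only change is to use a cutoff with compact support in space rather than in frequency.

The other half is to find one point at which $H\Phi$ is invertible. In \cite[\S2]{Bul23} the identity $\xi\cdot H\Phi(\xi)\xi=0$ is taken to exclude such points, and this motivates the change of variables made there. However, the identity does not put $\xi$ in the kernel: Euler's relation gives $H\Phi(\xi)\xi=-\nabla\Phi(\xi)$, and for $d=2$ one has $\det H\Phi(\xi)=-\abs{\nabla\Phi(\xi)}^2/\abs{\xi}^2$. This does not affect the results of \cite{Bul23}, but it leaves room for a direct approach.

We are guided by the classical fact that a gradient map of constant rank less than $d$ is constant along line segments; see Chern and Lashof \cite{CL57} and Hartman and Nirenberg \cite{HN59}. No such segment can pass through a positive maximum of $\abs{\xi}\abs{\nabla\Phi(\xi)}$, because $\abs{\xi}$ increases along it in at least one direction. We do not use that fact, and we assume nothing about the rank. It is enough to find a line on which one component of $\nabla\Phi$ is constant to second order. The computation that does this is the familiar one from first-order perturbation theory of symmetric matrices \cite[Chapter~II]{Kat66}.

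\subsection{Preliminaries}
For $u,v\in\mathcal S(\R^d)$ the expression
\[
\int_{\R^d}T_\Phi^tu(x)\,v(-x)\,dx=(2\pi)^d\int_{\R^d}e^{it\Phi(\xi)}\widehat u(\xi)\widehat v(\xi)\,d\xi
\]
is symmetric in $u$ and $v$. By duality, $T_\Phi^t$ has the same norm on $L^p$ as on $L^{p/(p-1)}$. Hence it suffices to consider $1<p\le2$.

We also note that $\nabla\Phi$ and $H\Phi$ are homogeneous of degrees $-1$ and $-2$, respectively.

\section{Proofs}

We prove one lemma for each half of the argument and then combine them.

\begin{lemma}
\label{lem:hessian}
If $\Phi$ is not constant, then $H\Phi(\xi)$ is invertible for some $\xi\ne0$.
\end{lemma}

\begin{proof}
Let $M$ be the maximum of $\abs{\nabla\Phi}$ on $S^{d-1}$, attained at $\xi_0$. Since $\Phi$ is not constant and $\R^d\setminus\{0\}$ is connected, $M>0$. Put $w:=\nabla\Phi(\xi_0)/M$. By homogeneity,
\begin{equation}
\label{eq:max}
\partial_w\Phi(\xi)\le\frac{M}{\abs{\xi}}\quad\text{for all }\xi\ne0,\qquad\text{while}\qquad\partial_w\Phi(\xi_0)=M.
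\end{equation}

Suppose that $H\Phi$ is singular everywhere. For $n\ge2$ choose a unit vector $v_n$ with $H\Phi(\xi_0+w/n)v_n=0$. Along a subsequence, $v_n$ converges to a unit vector $v$, and $H\Phi(\xi_0)v=0$. As $H\Phi(\xi_0)$ is symmetric, along that subsequence we have
\[
0=v\cdot\frac{H\Phi(\xi_0+w/n)-H\Phi(\xi_0)}{1/n}\,v_n\longrightarrow\partial_v^2\partial_w\Phi(\xi_0).
\]
Thus $\partial_v^2\partial_w\Phi(\xi_0)=0$, and also $\partial_v\partial_w\Phi(\xi_0)=w\cdot H\Phi(\xi_0)v=0$. Both equalities hold for $-v$ too, so we may assume that $\xi_0\cdot v\ge0$. Taylor's formula and \eqref{eq:max} now give, as $s\to0^+$,
\[
M+o(s^2)=\partial_w\Phi(\xi_0+sv)\le\frac{M}{\sqrt{1+s^2}}=M-\frac M2s^2+o(s^2),
\]
which contradicts $M>0$.
\end{proof}

For the rest of the paper, fix $f\in\mathcal S(\R^d)$ with $\abs{\widehat f\,}\le1$ everywhere and $\widehat f=1$ on $B(0,2)$.

\begin{lemma}
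\label{lem:mass}
There is a constant $A=A_{d,\Phi}>0$ such that
\[
\int_{B(-t\nabla\Phi(\eta),R)}\abs{T_\Phi^tf}\ge1
\]
whenever $t\in\R$, $0<\abs{\eta}\le1$ and $R\ge A\jap{t}^{1/2}/\abs{\eta}$.
\end{lemma}

\begin{proof}
Put $x:=-t\nabla\Phi(\eta)$ and
\[
m(h):=e^{it(\Phi(\eta+h)-\Phi(\eta)-\nabla\Phi(\eta)\cdot h)}\,\widehat f(\eta+h),\qquad h\ne-\eta.
\]
Substituting $\xi=\eta+h$ in \eqref{eq:T_def} gives $\abs{T_\Phi^tf(x-y)}=(2\pi)^d\abs{\widehat m(y)}$. Moreover,
\[
\abs{m(h)-1}\le C\jap{t}\frac{\abs{h}^2}{\abs{\eta}^2}
\]
with $C=C_{d,\Phi}$. For $\abs{h}\le\abs{\eta}/2$ this follows from Taylor's formula, since then $\widehat f(\eta+h)=1$ and $\norm{H\Phi}\lesssim\abs{\eta}^{-2}$ on the segment from $\eta$ to $\eta+h$. For the other $h$ it follows from $\abs{m}\le1$.

Fix $\psi\in C_c^\infty(B(0,1))$ with $\abs{\psi}\le1$ and $\psi(0)=1$, so that $\int\widehat\psi=1$. By Fubini's theorem,
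\begin{align*}
(2\pi)^{-d}\int_{B(x,R)}\abs{T_\Phi^tf}
&\ge\abs*{\int_{\R^d}\widehat m(y)\psi(y/R)\,dy}
=\abs*{\int_{\R^d}m(h/R)\widehat\psi(h)\,dh}\\
&\ge1-\frac{C}{A^2}\int_{\R^d}\abs{h}^2\abs{\widehat\psi(h)}\,dh.
\end{align*}
The last expression is at least $1/2$ if $A$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $1<p\le2$. By Lemma~\ref{lem:hessian} and homogeneity, $H\Phi$ is invertible at some point of the annulus $\frac12<\abs{\eta}<1$. By the inverse function theorem there is a ball
\begin{equation}
\label{eq:E}
E\subset\{-\nabla\Phi(\eta):\tfrac12<\abs{\eta}<1\}.
\end{equation}
Put $R:=2A\jap{t}^{1/2}$. Lemma~\ref{lem:mass} says that
\begin{equation}
\label{eq:conv}
\abs{T_\Phi^tf}*\one_{B(0,R)}\ge1\quad\text{on }tE,
\end{equation}
so Young's inequality gives
\[
\abs{t}^{d/p}\abs{E}^{1/p}\le\abs{B(0,R)}\,\norm{T_\Phi^tf}_{L^p}\lesssim\jap{t}^{d/2}\norm{T_\Phi^t}_{L^p\to L^p}\norm{f}_{L^p}.
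\]
Since $\abs{E}^{1/p}\sim1$ and $\norm{f}_{L^p}\lesssim1$ uniformly in $p$, this proves \eqref{eq:lower} for $\abs{t}\ge1$. If $\abs{t}\le1$, then $R\sim\jap{t}\sim1$. In that case \eqref{eq:conv} at a single point and H\"older's inequality give $\norm{T_\Phi^tf}_{L^p}\gtrsim1$, and \eqref{eq:lower} follows again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bulj}]
In cases (a) and (c) the phase is not constant, so Theorem~\ref{thm:main} applies. For (b), let $\mathcal G$ be the set of all nonconstant functions in $C^\infty(S^{d-1},\R)$. As the sphere is compact, the Whitney topology is that of uniform convergence of derivatives of each order. The set $\mathcal G$ is open because a uniform limit of constants is constant. It is dense because a constant $a$ is the limit of the functions $\xi\mapsto a+\xi_1/n$.
\end{proof}

\section{Closing remarks}

\begin{remark}
\label{rem:sharp}
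Lower bounds that are sharp in $p$ and $t$ simultaneously were left open for odd $d$ in \cite{BK23}, and for general phases with $d\ge3$ in \cite[Remark~2]{Bul23}. They follow by applying Lemma~\ref{lem:mass} on all dyadic scales. Namely, for every nonconstant $\Phi$ there is $t_0=t_0(d,\Phi)\ge1$ such that
\begin{equation}
\label{eq:sharp}
\norm{T_\Phi^t}_{L^p\to L^p}\sim(p^*-1)\abs{t}^{d\abs{\frac12-\frac1p}}\qquad\text{for }\abs{t}\ge t_0,\ 1<p<\infty.
\end{equation}

The upper bound is \eqref{eq:upper}. For the lower bound let $1<p\le2$ and $R=2A\jap{t}^{1/2}$. Passing to a smaller ball in \eqref{eq:E}, we may assume that $E=B(z,r)$ with $6r\le\abs{z}$. Choose $t_0\ge1$ so that $R\le r\abs{t}$ for $\abs{t}\ge t_0$, and fix such a $t$. The balls $D_j:=2^jtB(z,2r)$, $j=0,1,2,\dots$, are pairwise disjoint, since $D_j$ lies in the annulus $\frac23<\abs{x}/\abs{2^jtz}<\frac43$.

By homogeneity, each $x\in2^jtE$ equals $-t\nabla\Phi(\eta)$ for some $\eta$ with $2^{-j-1}<\abs{\eta}<2^{-j}$. Also $B(x,2^jR)\subset D_j$. Hence Lemma~\ref{lem:mass} gives $(\one_{D_j}\abs{T_\Phi^tf})*\one_{B(0,2^jR)}\ge1$ on $2^jtE$, and by Young's inequality
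\[
\norm{T_\Phi^tf}_{L^p(D_j)}\ge\frac{\abs{2^jtE}^{1/p}}{\abs{B(0,2^jR)}}\gtrsim2^{-jd(p-1)/p}\abs{t}^{\frac dp-\frac d2}.
\]
We add the $p$-th powers and use $\sum_{j\ge0}2^{-jd(p-1)}\ge\frac1{d(p-1)}$ to get
\[
\norm{T_\Phi^tf}_{L^p}\gtrsim(p-1)^{-1/p}\abs{t}^{\frac dp-\frac d2}.
\]
Finally, $s^s\ge e^{-1/e}$ for all $s>0$, so
\[
(p-1)^{-1/p}=(p^*-1)(p-1)^{(p-1)/p}\ge e^{-1/e}(p^*-1).
\]
This proves \eqref{eq:sharp}.
\end{remark}

\begin{remark}
Lemma~\ref{lem:hessian} uses three derivatives of $\Phi$ and Lemma~\ref{lem:mass} uses two. Therefore the lower bounds in this paper hold, in every dimension $d\ge2$, for all nonconstant $0$-homogeneous phases of class $C^3$, with the convention that an unbounded operator has infinite norm.
\end{remark}

\end{document}
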